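# Horizontal Arrows and the Synthetic Version of Lie's Second Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Burke's version of Lie's second theorem for categories in a topos, with its original hypotheses and conclusion. The functor that integrates an infinitesimal homomorphism is found by describing its graph, which consists of the horizontal arrows. One observation about commutative squares shows that it is both well defined and functorial. Neither cubical objects nor a presentation of the domain by paths and homotopies are needed. We also verify the axioms for synthetic differential geometry by an induction that replaces the jet factorisation system.

# 1 Introduction

Let $G$ and $H$ be Lie groups with $G$ simply connected. By Lie's second theorem, every homomorphism from the formal group law of $G$ to that of $H$ comes from exactly one homomorphism $G\to H$. Mackenzie and Xu proved the corresponding statement for Lie groupoids and Lie algebroids in Theorem A.1 of [8].

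In [2] Burke extends the theorem to categories internal to a topos $\mathcal E$. Each such category $\mathbb C$ has a subcategory $\mathbb C_\infty$ of infinitesimal arrows, called its jet part, and paths are functors out of a fixed category $\mathbb I$. Suppose that $\mathbb C$ is simply connected and $\mathbb C_\infty$ is path connected. Theorem 8.1 of [2] states that every functor which is right orthogonal to $\mathbb I_\infty\rightarrowtail\mathbb I$, in the enriched sense, is also right orthogonal to $\mathbb C_\infty\rightarrowtail\mathbb C$. Corollary 8.4 of [2] deduces that $(-)_\infty$ is full and faithful on the integral complete categories that satisfy these connectedness conditions.

We prove these two results as Theorem 5.1 and Corollary 5.2. After taking a pullback, the problem is to extend a section $\phi$ of a functor $r:\mathbb X\to\mathbb C$ from $\mathbb C_\infty$ to $\mathbb C$. Call an arrow of $\mathbb X$ horizontal if it is the value of a path that follows $\phi$ infinitesimally. We show that $r$ reflects commutative squares of horizontal arrows. Squares with identities among their sides then show that there is exactly one horizontal arrow over each arrow of $\mathbb C$, and that these arrows form a section of $r$.

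Section 2 fixes conventions, Section 4 states the hypotheses and Section 5 contains the proof. Section 3 constructs the jet part in synthetic differential geometry and is needed only for that application. No result of [2] is used.

**Relationship to Earlier Proofs**

The theory originates in the thesis [1], of which [2] and [3] are the more concise account. We know of no other proof in this generality. In [3] the hypotheses are verified for source simply connected Hausdorff Lie groupoids.

The proof in [2] arranges points, paths and squares into truncated cubical objects (Section 7.2) and presents the arrows of $\mathbb C$ as a coequaliser (Lemma 7.3). It then reconstructs a functor from a cubical map (Proposition 7.4), transfers the lifting problem to cubical objects (Proposition 7.5) and solves it in dimensions $0$, $1$ and $2$. Uniqueness has a separate argument.

From that proof we keep the unique lifting of paths and squares, which comes almost directly from the definition of orthogonality. The cubical objects, the coequaliser, the reconstruction and the transfer are all replaced by the implication (2) in Section 5.1. A single further argument shows both that our section extends $\phi$ and that it is unique. In addition, Proposition 3.3 replaces the construction of jet categories in Sections 3.1, 4.1 and 4.2 of [2], which uses factorisation systems on slice toposes and their behaviour under change of base.

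The idea of integrating a homomorphism through its graph is classical, as is the monodromy principle; see Chevalley [4]. The closest model for our argument is Proposition 3.5 of Moerdijk and Mrčun [9], who simplified the proof of Mackenzie and Xu by using the leaves of a flat partial connection. Horizontal arrows take the place of those leaves in a setting without inverses or covering spaces. An infinitesimal counterpart of (2) is the quadrangle law that Kock uses in [6] to integrate flat connections.

# 2 Preliminaries

In this section we set out our conventions for internal categories and recall three standard closure properties of orthogonality.

## 2.1 Internal Categories

Let $\mathcal E$ be a topos. The category $Cat(\mathcal E)$ of categories in $\mathcal E$ has finite limits and is cartesian closed (see Section B2.3 of [5]). We write $\mathbb C^{\mathbb B}$ for the exponential and $[\mathbb B,\mathbb C]\in\mathcal E$ for its object of objects, which is the object of functors from $\mathbb B$ to $\mathbb C$.

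All statements about elements are made in the internal logic of $\mathcal E$, for which see Chapter VI of [7]. An arrow of $\mathcal E$ is an epimorphism iff it is internally surjective. A relation that is internally total and single-valued is the graph of a unique arrow of $\mathcal E$. We use neither choice nor excluded middle.

**Notation 2.1.** We write $a\in\mathbb C$ to mean that $a$ is an arrow of $\mathbb C$, and we identify objects with their identity arrows. In particular the source $sa$ and the target $ta$ are identity arrows. We write $b\circ a$ for composition inside a category and use juxtaposition for composition of functors. An equation between composites includes the assertion that they are defined. Thus a functor is a map of arrows that preserves identities and composites.

## 2.2 Enriched Orthogonality

**Definition 2.2.** Let $f:\mathbb A\to\mathbb B$ and $r:\mathbb X\to\mathbb Y$ be arrows of $Cat(\mathcal E)$. We write $f\perp r$ iff the canonical functor

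$$\mathbb X^{\mathbb B}\longrightarrow \mathbb X^{\mathbb A}\times_{\mathbb Y^{\mathbb A}}\mathbb Y^{\mathbb B}\tag{1}$$

is an isomorphism.

By the Yoneda lemma, $f\perp r$ iff for every $\mathbb K$ each commutative square from $f\times\mathbb K$ to $r$ has a unique diagonal filler. Equivalently, for every $\mathbb K$ each commutative square from $f$ to $r^{\mathbb K}$ has a unique filler.

Taking objects of objects in (1) shows that $f\perp r$ also gives unique fillers internally. That is, for all $p\in[\mathbb A,\mathbb X]$ and $g\in[\mathbb B,\mathbb Y]$ with $rp=gf$, there is a unique $h\in[\mathbb B,\mathbb X]$ with $hf=p$ and $rh=g$.

**Lemma 2.3.** *Suppose that $f\perp r$. Then $f\perp r'$ for every pullback $r'$ of $r$, and $f\perp r^{\mathbb J}$ for every $\mathbb J$. Moreover $f\times f\perp r$.*

*Proof.* A filler against $r'$ is the same thing as a filler for the composite square against $r$. A square from $f\times\mathbb K$ to $r^{\mathbb J}$ transposes to a square from $f\times\mathbb K\times\mathbb J$ to $r$. Finally $f\times f\times\mathbb K$ is the composite of $f\times\mathbb A\times\mathbb K$ and $\mathbb B\times f\times\mathbb K$, and we can fill uniquely along each in turn. $\square$

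# 3 The Jet Part by Induction

In this section $\mathcal E$ is a Grothendieck topos equipped with a set $\mathcal W$ of pointed objects $(D,0)$. In a well-adapted model of synthetic differential geometry, $\mathcal W$ consists of the spectra of Weil algebras.

**Definition 3.1.** Let $\mathbb C$ be a category in $\mathcal E$ with object of arrows $C$. A *jet* of shape $D\in\mathcal W$ is an element $\theta\in C^D$ such that $s\theta(d)=s\theta(0)$ for all $d\in D$. A subobject $S\subseteq C$ is *jet closed* iff the jets of each shape satisfy

$$\theta(0)\in S\implies\forall d\in D.\ \theta(d)\in S.$$

The *jet part* $\mathbb C_\infty$ is the intersection of all the jet closed subobjects that contain the identities.

This intersection is again jet closed and contains the identities. So to prove that $\mathbb C_\infty\subseteq S$ it is enough to check that $S$ has these two properties.

**Remark 3.2.** This is the jet part of [2]. Our closure condition spells out Definition 3.3 of [2] for subobjects of $(C,s)$ in the slice over the object of objects. Definition 4.2 of [2] factors the inclusion of the identities through a jet closed subobject, by a map that is left orthogonal to all jet closed monomorphisms. By this orthogonality, that subobject is the least jet closed one containing the identities.

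**Proposition 3.3.** *For all categories $\mathbb B$ and $\mathbb C$ in $\mathcal E$:*

1. *$\mathbb C_\infty$ is a subcategory of $\mathbb C$;*
2. *every $f\in[\mathbb B,\mathbb C]$ maps $\mathbb B_\infty$ into $\mathbb C_\infty$;*
3. *$(\mathbb C_\infty)_\infty=\mathbb C_\infty$.*

*Proof.* Both of the subobjects

$$\{b\in\mathbb C:\forall a\in\mathbb C_\infty.\ ta=sb\Rightarrow b\circ a\in\mathbb C_\infty\},$$

$$\{b\in\mathbb B:\forall f\in[\mathbb B,\mathbb C].\ f(b)\in\mathbb C_\infty\}$$

contain the identities. If $\theta$ is a jet then so are $d\mapsto\theta(d)\circ a$, when $ta=s\theta(0)$, and $d\mapsto f(\theta(d))$. Since $\mathbb C_\infty$ is jet closed, both subobjects are jet closed. Hence they contain $\mathbb C_\infty$ and $\mathbb B_\infty$ respectively, which proves 1 and 2.

A jet $\theta$ of $\mathbb C$ with $\theta(0)\in\mathbb C_\infty$ is a jet of $\mathbb C_\infty$. So $(\mathbb C_\infty)_\infty$ is jet closed in $\mathbb C$, which proves 3. $\square$

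# 4 The Axiomatic Setting

In this section $\mathcal E$ is again an arbitrary topos. We recall from [2] the data and the conditions that appear in the theorem.

## 4.1 Local Models

**Definition 4.1.** A full subcategory $Cat_\infty(\mathcal E)$ of $Cat(\mathcal E)$ is *$\mathcal E$-mono-coreflective* iff its inclusion has a right adjoint $(-)_\infty$ whose counit $\iota_{\mathbb C}:\mathbb C_\infty\to\mathbb C$ is monic and induces an isomorphism $[\mathbb U,\mathbb C_\infty]\cong[\mathbb U,\mathbb C]$ for all $\mathbb C$ and all $\mathbb U$ in $Cat_\infty(\mathcal E)$.

From now on we fix such a subcategory and regard $\mathbb C_\infty$ as a subcategory of $\mathbb C$. We also fix a category $\mathbb I$ in $\mathcal E$ and a functor $l:\mathbf 2\to\mathbb I$, that is, a chosen arrow $l:0\to1$ of $\mathbb I$.

In synthetic differential geometry, $Cat_\infty(\mathcal E)$ consists of the categories that equal their own jet part. Proposition 3.3 shows that Definition 4.1 is satisfied: parts 1 and 3 put $\mathbb C_\infty$ in $Cat_\infty(\mathcal E)$, part 2 gives the isomorphism, and taking global elements gives the adjunction. In this case $\mathbb I$ is the ordered unit interval and $l$ is the arrow $0\leq1$.

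**Lemma 4.2.** *Every $f\in[\mathbb B,\mathbb C]$ maps $\mathbb B_\infty$ into $\mathbb C_\infty$. Moreover $(\mathbb I\times\mathbb I)_\infty=\mathbb I_\infty\times\mathbb I_\infty$.*

*Proof.* For the first statement restrict $f$ to $\mathbb U=\mathbb B_\infty$ and use Definition 4.1. Applying it to the two projections gives $(\mathbb I\times\mathbb I)_\infty\subseteq\mathbb I_\infty\times\mathbb I_\infty$. Conversely let $u,v\in\mathbb I_\infty$. Applying it to $(tu,-)$ and $(-,sv)$ in $[\mathbb I,\mathbb I\times\mathbb I]$ shows that $(u,v)=(tu,v)\circ(u,sv)$ lies in $(\mathbb I\times\mathbb I)_\infty$. $\square$

## 4.2 Completeness and Connectedness

**Definition 4.3.** The *right class* $R$ consists of the functors $r$ such that $\iota_{\mathbb I}\perp r$. The *left class* $L$ consists of the functors $f$ such that $f\perp r$ for all $r\in R$. A category $\mathbb X$ is *integral complete* iff $\mathbb X\to1$ is in $R$, that is, iff $\mathbb X^{\mathbb I}\to\mathbb X^{\mathbb I_\infty}$ is an isomorphism.

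These are the two classes of the integral factorisation system of [2]. We will not need the existence of factorisations.

**Definition 4.4.** A *path* in $\mathbb C$ is an element $\gamma\in[\mathbb I,\mathbb C]$, and its *value* is $\gamma(l)$. The category $\mathbb C$ is *path connected* iff every arrow is the value of a path. It is *simply connected* iff it is path connected and, for all paths $\alpha,\beta,\alpha',\beta'$ with $\beta(l)\circ\alpha(l)=\beta'(l)\circ\alpha'(l)$, there exists $g\in[\mathbb I^2,\mathbb C]$ with *sides*

$$g(-,0)=\alpha,\qquad g(1,-)=\beta,\qquad g(0,-)=\alpha',\qquad g(-,1)=\beta'.$$

**Remark 4.5.** In Section 7 of [2] these conditions are expressed by asking that $[\mathbb I,\mathbb C]\to[\mathbf 2,\mathbb C]$ and $[\mathbb I^2,\mathbb C]\to[\partial\mathbb I^2,\mathbb C]$ be epimorphisms. The boundary $\partial\mathbb I^2$ (Notation 7.2 of [2]) is formed by joining two copies of $\mathbb I$ end to end, and then glueing two copies of the result along the composite of the chosen arrows. Since $[-,\mathbb C]$ turns pushouts into pullbacks, $[\partial\mathbb I^2,\mathbb C]$ is the object of quadruples $(\alpha,\beta,\alpha',\beta')$ as above. So the two formulations agree.

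# 5 Lie's Second Theorem

In Section 5.1 we prove the lifting theorem. In Section 5.2 we apply it to integral complete categories.

## 5.1 Horizontal Arrows

**Theorem 5.1.** *If $\mathbb C$ is simply connected and $\mathbb C_\infty$ is path connected, then $\iota_{\mathbb C}:\mathbb C_\infty\rightarrowtail\mathbb C$ is in $L$. In particular every commutative square*

$$\begin{array}{ccc}\mathbb C_\infty&\xrightarrow{\ \phi\ }&\mathbb X\\ {\scriptstyle\iota_{\mathbb C}}\downarrow&&\downarrow{\scriptstyle r}\\ \mathbb C&\xrightarrow{\ \xi\ }&\mathbb Y\end{array}$$

*with $r\in R$ has a unique filler $\psi:\mathbb C\to\mathbb X$.*

*Proof.* By Lemma 2.3 the class $R$ is closed under $r\mapsto r^{\mathbb K}$, so the second statement implies the first. It is also closed under pullback, so we may assume that $\mathbb Y=\mathbb C$ and that $\xi$ is the identity. We must then extend the partial section $\phi$ uniquely to a section of $r$.

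For $n=1,2$ call $h\in[\mathbb I^n,\mathbb X]$ *horizontal* iff it maps $(\mathbb I^n)_\infty$ into the image of $\phi$. There are two basic facts.

- **(a)** *If $h$ is horizontal then so is $he$ for every functor $e:\mathbb I\to\mathbb I^n$.* This is immediate from Lemma 4.2.
- **(b)** *Each $g\in[\mathbb I^n,\mathbb C]$ has a unique horizontal lift along $r$.* Indeed $\phi g$ is defined on $(\mathbb I^n)_\infty$ by Lemma 4.2, and a lift of $g$ is horizontal iff it agrees with $\phi g$ there. There is exactly one such lift because $\iota_{\mathbb I^n}\perp r$, by Lemmas 2.3 and 4.2.

Call an arrow of $\mathbb X$ *horizontal* iff it is the value of a horizontal path. If $x$ is horizontal then so is $tx$, by (a) with $e$ constant at $1$.

*Squares are Reflected.* We claim that all horizontal arrows $x,y,x',y'$ satisfy

$$r(y)\circ r(x)=r(y')\circ r(x')\implies y\circ x=y'\circ x'.\tag{2}$$

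Take horizontal paths $\alpha,\beta,\alpha',\beta'$ with these four values. Since $\mathbb C$ is simply connected, $r\alpha,r\beta,r\alpha',r\beta'$ are the sides of some $g\in[\mathbb I^2,\mathbb C]$. Let $h$ be the horizontal lift of $g$. Its sides are horizontal by (a), so they are $\alpha,\beta,\alpha',\beta'$ by the uniqueness in (b). Hence both composites are defined and

$$y\circ x=h(1,l)\circ h(l,0)=h(l,l)=h(l,1)\circ h(0,l)=y'\circ x'.$$

*Horizontal Arrows Form a Section.* Let $a\in\mathbb C$. By path connectedness and (b) there is a horizontal arrow $x$ over $a$. If $x'$ is another, then (2) with $y=y'=tx$ gives $x=x'$. So we may define $\psi(a)$ to be the unique horizontal arrow over $a$.

If $a$ is an identity then $t\psi(a)$ is also horizontal and lies over $a$, so $\psi(a)=t\psi(a)$ is an identity. For composable $a$ and $b$, applying (2) over the equation $b\circ a=tb\circ(b\circ a)$ gives

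$$\psi(b)\circ\psi(a)=\psi(tb)\circ\psi(b\circ a)=\psi(b\circ a).$$

Thus $\psi$ is a functor and $r\psi$ is the identity.

*Extension and Uniqueness.* Let $\mathbb B$ be either $\mathbb C_\infty$ or $\mathbb C$, and let $\chi:\mathbb B\to\mathbb X$ be any section of $r$ over $\mathbb B$ that agrees with $\phi$ on $\mathbb C_\infty$. Since $\mathbb B$ is path connected, each $b\in\mathbb B$ is the value of a path $\gamma$ in $\mathbb B$. The path $\chi\gamma$ is horizontal because $\gamma$ maps $\mathbb I_\infty$ into $\mathbb C_\infty$. So $\chi(b)$ is a horizontal arrow over $b$, which means that $\chi(b)=\psi(b)$.

The case $\mathbb B=\mathbb C_\infty$ and $\chi=\phi$ shows that $\psi$ extends $\phi$. The case $\mathbb B=\mathbb C$ shows that no other section does. $\square$

## 5.2 Integrating Homomorphisms

**Corollary 5.2.** *Let $\mathbb C$ be simply connected with $\mathbb C_\infty$ path connected, and let $\mathbb X$ be integral complete. Then $\psi\mapsto\psi_\infty$ is a bijection from the functors $\mathbb C\to\mathbb X$ to the functors $\mathbb C_\infty\to\mathbb X_\infty$. In particular $(-)_\infty$ is full and faithful on the simply connected, integral complete categories with path connected jet part.*

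*Proof.* Let $\phi:\mathbb C_\infty\to\mathbb X_\infty$. Since $\iota_{\mathbb X}$ is monic, $\psi_\infty=\phi$ iff $\psi\iota_{\mathbb C}=\iota_{\mathbb X}\phi$. By Theorem 5.1 applied to $\mathbb X\to1$, this equation has exactly one solution $\psi$. $\square$

**Remark 5.3.** The version for groupoids indicated in Section 5 of [2] is the case in which $\mathbb I$ is the pair groupoid of the unit interval. Groupoids are closed under finite limits and exponentials in $Cat(\mathcal E)$, so orthogonality between their homomorphisms has the same meaning in both settings.
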